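\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand\R{{\mathbb R}}
\newcommand\T{{\mathbb T}}
\newcommand\Sp{{\mathbb S}}
\newcommand\E{{\mathbb E}}
\def\EE{{\mathcal E}}
\def\LL{{\mathcal L}}
\def\TT{{\mathcal T}}
\def\XX{{\mathcal X}}
\def\eps{{\varepsilon}}
\def\la{\langle}
\def\ra{\rangle}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}

\title[Granular media with thermal force]{Granular media with thermal force:
a short proof of stability in the inhomogeneous setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Boltzmann equation on the torus for inelastic hard spheres heated
by a weak diffusive bath, with a constant or velocity-dependent restitution
coefficient. Tristani proved global existence and exponential relaxation for data
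close to the equilibrium or to a spatially homogeneous solution. We give a short
proof of these theorems, in the same spaces and with the endpoint rate of decay.
The only results of kinetic theory that we quote are the decay of the
\emph{elastic} linearized semigroup and the convergence of the steady state to a
Maxwellian. The bath is a singular perturbation, but it becomes small in operator
norm when it is placed between two collisions. This follows from one change of
variables in the Feynman--Kac formula, and it replaces the perturbative spectral
analysis of the original proof. No estimate on velocity derivatives of the
solution or of the steady state is needed.
\end{abstract}

\medskip
\textbf{Mathematics Subject Classification (2020)}: 35Q20, 76P05, 76T25, 82C40.

\textbf{Keywords}: Inelastic Boltzmann equation; thermal bath; viscoelastic hard
spheres; elastic limit; Feynman--Kac formula; exponential stability.

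\tableofcontents

\section{Introduction}

\subsection{The model}
We study the equation
\begin{equation}\label{eq:B}
\partial_t f+v\cdot\nabla_x f=Q_\lambda(f,f)+\kappa\,\Delta_v f,
\qquad x\in\T^3=\R^3/\mathbb Z^3,\quad v\in\R^3,
\end{equation}
in which a small parameter $\lambda>0$ governs both the inelasticity and the
strength $\kappa$ of the bath. Two particles with velocities $v,v_*$, relative
velocity $u=v-v_*$ and impact direction $n\in\Sp^2$ leave a collision with
velocities
\[
v'=v-\frac{1+e_\lambda}2\,(u\cdot n)\,n,\qquad
v'_*=v_*+\frac{1+e_\lambda}2\,(u\cdot n)\,n,
\]
where $e_\lambda=e_\lambda(|u\cdot n|)$ is the restitution coefficient. Momentum
is conserved, and
\begin{equation}\label{eq:loss}
|v'|^2+|v'_*|^2-|v|^2-|v_*|^2=-\tfrac12\,(1-e_\lambda^2)\,(u\cdot n)^2 .
\end{equation}
We use the symmetric form of the collision operator,
\begin{equation}\label{eq:Q}
\int Q_\lambda(g,h)\,\psi\,dv=\int g(v_*)h(v)\,|u\cdot n|
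\big[\psi(v')+\psi(v'_*)-\psi(v)-\psi(v_*)\big]\,dn\,dv_*\,dv .
\end{equation}
This is the operator $\widetilde Q_{e_\lambda}$ of \cite{T}, after the usual
change of angle $|u|\,d\sigma=2|u\cdot n|\,dn$. As in \cite{T}, there are two
cases.
\begin{itemize}
\item[(C)] $e_\lambda\equiv1-\lambda$ and $\kappa=\lambda$. We then put $a=1$ and
$\gamma=0$.
\item[(V)] $e_\lambda(r)=e(\lambda r)$ and $\kappa=\lambda^\gamma$. Here
$e:\R_+\to(0,1]$ is absolutely continuous and non-increasing, $re(r)$ is strictly
increasing, and $|e(r)-1+ar^\gamma|\le Cr^{\bar\gamma}$ with $a>0$ and
$\bar\gamma>\gamma>0$. Moreover $e\in C^4(0,\infty)$ and
$\sup_r re^{(k)}(r)<\infty$ for $1\le k\le4$.
\end{itemize}
The last condition in (V) is only needed to quote Theorem~\ref{theo:G} below. In
both cases, for $r>0$,
\begin{equation}\label{eq:e}
0\le\kappa^{-1}(1-e_\lambda(r))\le Cr^\gamma,\qquad
\kappa^{-1}(1-e_\lambda(r))\xrightarrow[\lambda\to0]{}ar^\gamma .
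\end{equation}
The value $\lambda=0$ stands for the elastic equation: $e_0\equiv1$ and $\kappa=0$.

\subsection{Function spaces}
Fix $b>0$, $\beta\in(0,1)$ and an integer $s\ge3$. Let
$\la v\ra=(1+|v|^2)^{1/2}$ and $m(v)=e^{b\la v\ra^\beta}$. We denote by
$\EE^q=W^{s,1}_xL^1_v(\la v\ra^qm)$ the space with norm
\[
\|h\|_q=\int_{\R^3}\|h(\cdot,v)\|_{W^{s,1}(\T^3)}\,\la v\ra^q\,m(v)\,dv ,
\]
and we write $\EE=\EE^0$, $\|\cdot\|=\|\cdot\|_0$. Recall that $W^{s,1}(\T^3)$ is
a Banach algebra for $s\ge3$ \cite[Theorem 4.39]{AF}. The subspace of functions
without total mass and momentum is
\[
\XX=\Big\{h\in\EE:\ \iint h\,dx\,dv=0,\ \iint h\,v\,dx\,dv=0\Big\}.
\]
For all the evolution problems below, a \emph{solution} on $[0,T]$ is a function
of $L^\infty(0,T;\EE)\cap L^1(0,T;\EE^1)$ which satisfies the equation and the
initial condition in the sense of distributions. A \emph{global solution} is a
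solution on every bounded interval.

\subsection{Main and known results}
For small $\lambda$, equation \eqref{eq:B} has a unique nonnegative homogeneous
steady state $G_\lambda$ of mass $1$ and momentum $0$. In case (C) this is due to
Gamba, Panferov and Villani \cite{GPV} and to Mischler and Mouhot \cite{MM}, who
also proved its stability under homogeneous perturbations. Case (V) is due to
Alonso and Lods \cite{AL}.

\subsubsection{Cauchy theory}
Alonso \cite{AR} solved the inhomogeneous inelastic equation near vacuum. The
first global solutions near equilibrium were built by Tristani \cite{T}, and our
purpose is to give a simpler proof of her result. We refer to
Theorems~\ref{theo:main} and~\ref{theo:weak} for precise statements.

\begin{theo}
Assume {\rm (C)} or {\rm (V)} and let $\lambda>0$ be small. If
$f_{in}-G_\lambda$ is small in $\XX$, then \eqref{eq:B} has a unique global
solution with datum $f_{in}$, and
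\[
\forall\,t\ge0,\qquad
\|f(t)-G_\lambda\|\le C\,e^{\mu_\lambda t}\,\|f_{in}-G_\lambda\| ,
\]
where $\mu_\lambda<0$ is the energy eigenvalue of the linearized operator. The
same holds if $f_{in}$ is close to the datum of a spatially homogeneous solution
which converges to $G_\lambda$.
\end{theo}

In \cite{T} this is stated for $s>6$, for a smoother function $e$, and with any
rate $\alpha<-\mu_\lambda$. Our statement therefore contains that of \cite{T}.

\subsubsection{The linearized equation}
Linearizing \eqref{eq:B} at $G_\lambda$ gives the operator
\[
\LL_\lambda h=2Q_\lambda(G_\lambda,h)+\kappa\,\Delta_vh-v\cdot\nabla_xh .
\]
The decay of the elastic semigroup in $\EE$ was proved by Gualdani, Mischler and
Mouhot \cite{GMM}. From it we deduce the following (see
Theorem~\ref{theo:lin}).

\begin{theo}
For small $\lambda>0$, the operator $\LL_\lambda$ has a real eigenvalue
$\mu_\lambda\sim-c_0\kappa$, with $c_0>0$ explicit, and its semigroup is bounded
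on $\XX$ by $Ce^{\mu_\lambda t}$.
\end{theo}

The difficulty is that $\LL_\lambda-\LL_0$ loses two derivatives. In \cite{T} it
is overcome with a scale of Sobolev spaces in $(x,v)$, an iterated averaging
lemma, a factorization of the resolvent, a perturbation of spectral projectors, a
spectral mapping theorem and an enlargement of the space. We know of no other
proof. Later works on related inhomogeneous models, with a particle bath \cite{S}
or with free cooling \cite{ALT}, also rest on a perturbative spectral analysis.

\subsection{Method of proof}
We work in the single pair of spaces $\EE^1\subset\EE$. We write
$\LL_\lambda=\TT_\kappa+K+P_\lambda$, where $\TT_\kappa$ contains transport,
diffusion and the collision frequency, $K$ is the elastic integral operator, and
$P_\lambda$ is small. Let $U_\kappa$ be the Duhamel operator of $\TT_\kappa$.
There are three steps.
\begin{enumerate}
\item Although $U_\kappa-U_0$ is not small, $K(U_\kappa-U_0)K$ is. Indeed, a
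small shift of the velocity of a Brownian particle brings it exactly to the
position reached by free flight. Between two collisions the velocity is
integrated against a smooth function, so this shift costs little.
\item If $h$ solves the linearized equation, then $y=U_0Kh$ solves the
\emph{elastic} one with source $K(h-y)$, which is controlled by the first step.
It follows that $h$ is bounded by its data and its five global moments.
\item Four of these moments are conserved. The fifth is the energy. It obeys a
scalar differential equation, and the intermediate value theorem gives
$\mu_\lambda$.
\end{enumerate}
The nonlinear theorems then follow from the contraction principle. We quote
Theorems~\ref{theo:G} and~\ref{theo:GMM}, which are also inputs of \cite{T}, and
we use no result proved in \cite{T}.

Several ideas are borrowed. Perturbing the elastic equation, isolating the energy
and reading $\mu_\lambda$ from the energy balance all come from \cite{MM,T}. The
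gain of one moment after integration in time, and the passage to weakly
inhomogeneous data, are as in \cite{GMM,T}. Lemma~\ref{lem:Q} is a Povzner-type
inequality, in the spirit of \cite{BGP,Mou}. The kernels of Lemma~\ref{lem:K} are
inelastic forms of those of Hilbert and Carleman; see \cite{AL} for related
formulas. Placing a transport semigroup between two collision operators, and
approximating these by finite sums, is classical in neutron transport
\cite{V,MK}. Our shift is an integrated form of the vector field
$t\nabla_x+\nabla_v$ used in \cite{GMM,T}, and similar couplings appear in Bismut
formulas for kinetic diffusions \cite{GW}. Our contribution is to use it for a
direct comparison with the elastic flow, in steps (1) and (2).

\subsection{Physical and mathematical motivations}
Case (V) contains viscoelastic hard spheres, for which $\gamma=1/5$; see
\cite{BP,AL}. The choice of $\kappa$ balances heating against collisional cooling,
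so that the temperature of $G_\lambda$ stays of order one. The energy then relaxes
on the time scale $\kappa^{-1}$, and all other non-conserved modes on a time scale
of order one. Steps (2) and (3) express this separation.

\subsection{Outline of the paper}
Section~\ref{sec:lin} contains the linear theory. The nonlinear theorems are
stated precisely and proved in Section~\ref{sec:nl}.

\section{Properties of the linearized operator}\label{sec:lin}

\subsection{Notations and definitions}
Given $T\in(0,\infty]$ and $\alpha\ge0$, we set
\[
\|F\|_Y=\int_0^Te^{\alpha t}\|F(t)\|\,dt,\qquad
\|h\|_Z=\sup_{0\le t<T}e^{\alpha t}\|h(t)\|+\int_0^Te^{\alpha t}\|h(t)\|_1\,dt .
\]
These norms define Banach spaces $Y$ and $Z$, the elements of $Z$ being continuous
in time with values in $\EE$. We always take $\alpha\le\alpha_0$, where $\alpha_0$
is fixed in \eqref{eq:alpha0}. Unless otherwise indicated, constants $C$ do not
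depend on $\lambda$, $T$, $\alpha$. We write $o(1)$ for a quantity which tends to
$0$ with $\lambda$, independently of $T$, $\alpha$ and the functions being
estimated.

We call an operator $\EE^1\to\EE$ \emph{regular} if it is a limit in operator norm
of finite sums of operators
\begin{equation}\label{eq:rank1}
h\mapsto\varphi(v)\int\psi(w)\,h(x,w)\,dw,\qquad\varphi,\psi\in C_c^\infty(\R^3).
\end{equation}
By Fubini's theorem, an operator $Ah=\int k(v,w)h(x,w)\,dw$ satisfies
\begin{equation}\label{eq:norm}
\|A\|_{\EE^1\to\EE}\le\sup_w\frac{\|k(\cdot,w)\|_{L^1(m)}}{\la w\ra m(w)} .
\end{equation}
In particular, $A$ is regular if the map $w\mapsto k(\cdot,w)/(\la w\ra m(w))$ is
continuous from $\R^3$ to $L^1(m)$ and vanishes at infinity. To see this,
approximate the map uniformly, using a smooth partition of unity in $w$ and the
density of $C_c^\infty$ in $L^1(m)$.

\subsection{Preliminaries on the steady states and the elastic semigroup}
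Let $M_\theta=(2\pi\theta)^{-3/2}e^{-|v|^2/2\theta}$.

\begin{theo}[\cite{MM,AL}]\label{theo:G}
There are $\theta,A,C>0$ such that, for small $\lambda>0$, the nonnegative
solution $G_\lambda$ of $Q_\lambda(G,G)+\kappa\Delta_vG=0$ with mass $1$ and
momentum $0$ exists, is unique, and satisfies
\[
\int G_\lambda\,e^{A|v|}\,dv\le C,\qquad
\|G_\lambda-M_\theta\|_{L^1}\xrightarrow[\lambda\to0]{}0 .
\]
\end{theo}

See \cite[Theorems 1.1, 1.2, Propositions 2.1, 3.1]{MM} for (C), and
\cite[Proposition 3.3, Theorems 4.1, 4.5]{AL} for (V). Both papers also give a
rate of convergence. We set $G_0=M=M_\theta$. Since $\beta<1$, treating large and
bounded velocities separately gives
\begin{equation}\label{eq:G}
\|G_\lambda-M\|_1=o(1).
\end{equation}
Apart from its equation, mass and momentum, this is all we use about $G_\lambda$.

Let $\chi_0,\dots,\chi_4$ be a basis of ${\rm Span}\{1,v_1,v_2,v_3,|v|^2\}$ which
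is orthonormal in $L^2(M\,dv)$, and put
\[
\bar\Pi h=\sum_i\chi_i(v)M(v)\int\chi_i(w)\,h(x,w)\,dw,\qquad
\Pi h=\int_{\T^3}\bar\Pi h\,dx .
\]
Then $\bar\Pi$ is regular and $\|\Pi h\|\le\|\bar\Pi h\|\le C\|h\|$.

\begin{theo}[{\cite[Theorem 4.2]{GMM}}]\label{theo:GMM}
The equation $\partial_th=\LL_0h$ defines a strongly continuous semigroup $S_0$ on
$\EE$, and there are constructive constants $C,\alpha_1>0$ such that
\[
\forall\,t\ge0,\qquad\|(I-\Pi)S_0(t)h\|\le C\,e^{-\alpha_1t}\,\|h\| .
\]
\end{theo}

In \cite{GMM} the temperature is $1$ and the weight is $e^{b|v|^\beta}$. Our
version follows by rescaling $t$ and $v$, since this weight is equivalent to $m$.

\subsection{The linearized operator and its splitting}
Let $Q_\lambda^+$ be the part of \eqref{eq:Q} containing $\psi(v')+\psi(v'_*)$,
and let $L(g)=4\pi\,|\cdot|*_vg$. Then
\[
2Q_\lambda(g,h)=2Q_\lambda^+(g,h)-g\,L(h)-h\,L(g).
\]
The collision frequency $\nu=L(M)$ is smooth and Lipschitz, and
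$\nu_0\la v\ra\le\nu\le C\la v\ra$ for some $\nu_0>0$. We fix
\begin{equation}\label{eq:alpha0}
0<\alpha_0<\min(\alpha_1,\nu_0)
\end{equation}
and write $\LL_\lambda=\TT_\kappa+K+P_\lambda$, with
\begin{gather*}
\TT_\kappa=\kappa\Delta_v-v\cdot\nabla_x-\nu,\qquad Kh=2Q_0^+(M,h)-M\,L(h),\\
P_\lambda h=2Q_\lambda(G_\lambda-M,h)+2(Q_\lambda^+-Q_0^+)(M,h).
\end{gather*}
The momentum exchanged at impact speed $r$ is $p_\lambda(r)=r(1+e_\lambda(r))/2$.
Since $e_\lambda$ is non-increasing and $re_\lambda(r)$ is increasing,
\begin{equation}\label{eq:p}
\tfrac12\le p_\lambda'\le1\ \text{ a.e.},\qquad
p_\lambda(r)\xrightarrow[\lambda\to0]{}r .
\end{equation}
For fixed $n$ and $v\cdot n$, the vector $v'$ is thus a bi-Lipschitz function of
$v_*\cdot n$ and of the projection of $v$ on $n^\perp$. The same holds with the
particles exchanged. Hence the measure $Q^+_\lambda(g,h)$ is absolutely continuous.

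\begin{lem}\label{lem:Q}
Let $\omega=1-\beta/2$. For all small $\lambda\ge0$,
\begin{align}
\|Q^+_\lambda(g,h)\|&\le C\big(\|g\|_\omega\|h\|+\|g\|\,\|h\|_\omega\big),
\label{eq:Q+}\\
\|Q_\lambda(g,h)\|&\le C\big(\|g\|_1\|h\|+\|g\|\,\|h\|_1\big).\label{eq:bil}
\end{align}
\end{lem}

\begin{proof}
We first prove that
\begin{equation}\label{eq:pov}
\int_{\Sp^2}|u\cdot n|\,\big(m(v')+m(v'_*)\big)\,dn
\le C\,\big(\la v\ra^\omega+\la v_*\ra^\omega\big)\,m(v)\,m(v_*).
\end{equation}
By symmetry it is enough to consider $m(v')$. The vectors $v'$ and $v$ have the
same projection on $n^\perp$, and
$v'\cdot n=\frac{1-e_\lambda}2\,v\cdot n+\frac{1+e_\lambda}2\,v_*\cdot n$. By
convexity, $(v'\cdot n)^2\le\frac12(v\cdot n)^2+(v_*\cdot n)^2$. Setting
$H=1+|v|^2+|v_*|^2$, we get
\[
\la v'\ra^2\le H-\tfrac12(v\cdot n)^2-|v_*\times n|^2\le H-\tfrac12(q\cdot n)^2 .
\]
Here $q=v$ if $|v|\ge|v_*|$, and otherwise $q$ is any vector of length $|v_*|$
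orthogonal to $v_*$. In both cases $|u|\le2|q|$. The concavity and subadditivity
of $t\mapsto t^{\beta/2}$ give
\[
m(v')\le m(v)\,m(v_*)\,
\exp\big(-\tfrac{b\beta}4\,H^{\beta/2-1}(q\cdot n)^2\big).
\]
The integral of the exponential over $\Sp^2$ is at most $CH^{\omega/2}/|q|$, and
$H^{\omega/2}\le\la v\ra^\omega+\la v_*\ra^\omega$. This proves \eqref{eq:pov}.

The operator $Q^+_\lambda$ acts linearly on the product $g(x,v_*)h(x,v)$, in the
velocities only. So \eqref{eq:Q+} follows from \eqref{eq:pov} and the algebra
property of $W^{s,1}$. Finally $\|gL(h)\|\le C\|g\|_1\|h\|$, whence \eqref{eq:bil}.
\end{proof}

Since $\omega<1$, for every $\delta>0$ there is $C_\delta$ such that
\begin{equation}\label{eq:interp}
\|h\|_\omega+\|Kh\|\le\delta\,\|h\|_1+C_\delta\,\|h\| .
\end{equation}

\begin{lem}\label{lem:K}
The operator $K$ is regular, and $\|P_\lambda\|_{\EE^1\to\EE}=o(1)$.
\end{lem}

\begin{proof}
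{\it Step 1. The kernel $k_\lambda$ of $h\mapsto2Q_\lambda^+(M,h)$.}
Let $w$ be the velocity carried by $h$, and write $v_*=w+rn+y$ with
$y\in n^\perp$. Using the symmetry $n\to-n$, and with $p=p_\lambda(r)$, we find
that $\int k_\lambda(v,w)\psi(v)\,dv$ equals
\[
4\int_{\Sp^2}\int_0^\infty\!\!\int_{n^\perp}r\,M(w+rn+y)
\big[\psi(w+pn)+\psi(w+(r-p)n+y)\big]\,dy\,dr\,dn .
\]
In the first term, we integrate in $y$ and take $z=pn$ as the new variable. In the
second one, we take $z=(r-p)n+y$ at fixed $r$ and use the coarea formula
\[
\int_{\Sp^2}\int_{n^\perp}\Phi(\epsilon n+y,n)\,dy\,dn
=\int_{|z|>\epsilon}\int_0^{2\pi}\Phi(z,n_\vartheta)\,d\vartheta\,\frac{dz}{|z|},
\qquad\epsilon\ge0 .
\]
Here $n_\vartheta$ is the point of longitude $\vartheta$ on the circle
$\{n\in\Sp^2:z\cdot n=\epsilon\}$. Let $r_\lambda$ be the inverse of $p_\lambda$,
let $\widetilde M$ be the one-dimensional marginal of $M$, and let $\hat z=z/|z|$.
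We obtain, with $\epsilon=r-p_\lambda(r)$,
\begin{multline}\label{eq:k}
\frac{|z|}4\,k_\lambda(w+z,w)=
\frac{r_\lambda(|z|)\,r_\lambda'(|z|)}{|z|}\,
\widetilde M\big(w\cdot\hat z+r_\lambda(|z|)\big)\\
+\int_0^\infty\!\!\int_0^{2\pi}\mathbf 1_{\epsilon<|z|}\,
M\big(w+z+p_\lambda(r)\,n_\vartheta\big)\,r\,d\vartheta\,dr .
\end{multline}
For $\lambda=0$, both terms on the right equal $\widetilde M(w\cdot\hat z+|z|)$.

\smallskip\noindent
{\it Step 2. Bounded $w$.} Let $|w|\le R$. By \eqref{eq:p} we have
$1\le r_\lambda'\le2$, so the first term in \eqref{eq:k} is at most
$C_Re^{-|z|^2/4\theta}$. Since $z\cdot n_\vartheta\ge0$ and $p_\lambda(r)\ge r/2$,
the integrand of the second is at most $C_R\,r\,e^{-(|z|^2+r^2/4)/4\theta}$. As
$\lambda\to0$, we have $\epsilon\to0$ for each $r$, and
$\int_0^t|r_\lambda'-1|=r_\lambda(t)-t\to0$ for each $t$. The Gaussians are
Lipschitz, so dominated convergence, applied to the supremum over $w$, gives
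\[
\sup_{|w|\le R}\|k_\lambda(\cdot,w)-k_0(\cdot,w)\|_{L^1(m)}
\xrightarrow[\lambda\to0]{}0 .
\]
The same domination and the continuity of translations in $L^1(m)$ show that
$w\mapsto k_0(\cdot,w)\in L^1(m)$ is continuous.

\smallskip\noindent
{\it Step 3. Conclusion.} By \eqref{eq:pov}, for all small $\lambda\ge0$,
\[
\frac{\|k_\lambda(\cdot,w)\|_{L^1(m)}}{\la w\ra m(w)}\le C\,\la w\ra^{-\beta/2}.
\]
With Step~2 and \eqref{eq:norm}, this shows that the second term of $P_\lambda$
has norm $o(1)$. So has the first, by \eqref{eq:bil} and \eqref{eq:G}. Finally,
the kernel $k_0(v,w)-4\pi|v-w|M(v)$ of $K$ meets the criterion stated after
\eqref{eq:norm}.
\end{proof}

\subsection{Dissipativity of $\TT_\kappa$ and well-posedness}
Let $W_t$ be $\sqrt{2\kappa}$ times a standard Brownian motion in $\R^3$, and let
$\overline W_t=t^{-1}\int_0^tW_\tau\,d\tau$. The Feynman--Kac formula for
$\TT_\kappa$ reads
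\begin{equation}\label{eq:FK}
e^{t\TT_\kappa}h\,(x,v)=\E\Big[h\big(x-t(v+\overline W_t),\,v+W_t\big)\,
e^{-\int_0^t\nu(v+W_\tau)\,d\tau}\Big].
\end{equation}
We set $U_\kappa F(t)=\int_0^te^{(t-\tau)\TT_\kappa}F(\tau)\,d\tau$.

\begin{lem}\label{lem:T}
Let $\kappa\ge0$ be small, $h_{in}\in\EE$ and $F\in Y$. Then
$h=e^{t\TT_\kappa}h_{in}+U_\kappa F$ is the only solution of
$\partial_th=\TT_\kappa h+F$ with datum $h_{in}$. It belongs to $Z$, and
\begin{equation}\label{eq:T}
\|h\|_Z\le C_0\,\big(\|h_{in}\|+\|F\|_Y\big)
\end{equation}
with $C_0$ independent of $\kappa$, $T$ and $\alpha$.
\end{lem}

\begin{proof}
Any solution satisfies Kato's inequality $\partial_t|h|\le\TT_\kappa|h|+|F|$.
Indeed, mollification in $x$ commutes with the equation and turns it into a heat
equation in $v$ (an ordinary differential equation if $\kappa=0$) with integrable
source. The same applies to the $x$-derivatives of $h$. Integrating against $m$
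and using $|\Delta m|\le Cm$, we get
\[
\frac d{dt}\|h\|+(\nu_0-C\kappa)\,\|h\|_1\le\|F\| .
\]
If $C\kappa\le(\nu_0-\alpha_0)/2$, this gives \eqref{eq:T} and uniqueness. For
$h_{in}\in C_c^\infty$ and $F=0$, formula \eqref{eq:FK} provides a solution in
$Z$. The general case follows by density and Duhamel's formula.
\end{proof}

We write $\varrho_g=\int g\,dv$ for the spatial density of $g$.

\begin{lem}\label{lem:wp}
There is $\delta_0>0$ with the following property, for all small $\lambda\ge0$.
Let $T<\infty$, let $g\in Z$ satisfy $\sup_t\|\varrho_g-1\|_{W^{s,1}}\le\delta_0$,
and let $B$ be a bounded operator on $\EE$. For $h_{in}\in\EE$ and $F\in Y$, the
problem
\[
\partial_th+v\cdot\nabla_xh=\kappa\Delta_vh+2Q_\lambda(g,h)+Bh+F,\qquad h(0)=h_{in},
\]
has a unique solution, and $\|h\|_Z\le C_{g,B,T}\,(\|h_{in}\|+\|F\|_Y)$.
\end{lem}

\begin{proof}
We may take $\alpha=0$. The equation is $\partial_th=\TT_\kappa h+R(t)h+F$ with
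\[
R(t)h=2Q_\lambda^+(g,h)-g\,L(h)-(L(g)-\nu)\,h+Bh .
\]
Since $\big||v-v_*|-|v|\big|\le|v_*|$, the identity
\[
L(g)-\nu=4\pi|v|\,(\varrho_g-1)+4\pi\int\big(|v-v_*|-|v|\big)\,(g-M)(v_*)\,dv_*
\]
gives $\|(L(g)-\nu)h\|\le C\delta_0\|h\|_1+C\|g-M\|\,\|h\|$. Fix $\delta_0$ so that
$C\delta_0\le1/(8C_0)$. By \eqref{eq:Q+} and \eqref{eq:interp},
\[
\|R(t)h\|\le\frac1{4C_0}\,\|h\|_1+\Lambda(t)\,\|h\|,\qquad
\Lambda=C_{g,B}\,(1+\|g\|_1)\in L^1(0,T).
\]
Divide $[0,T]$ into finitely many intervals on which $\int\Lambda\le1/(4C_0)$. On
each of them, \eqref{eq:T} shows that $h\mapsto U_\kappa Rh$ has norm at most
$1/2$ in $Z$. The lemma follows.
\end{proof}

Taking $g=G_\lambda$, we see that $\LL_\lambda+B$ generates a strongly continuous
semigroup on $\EE$, and that solutions with a source are given by Duhamel's
formula. We denote by $S_\lambda$ the semigroup of $\LL_\lambda$.

\subsection{Estimate on $U_\kappa-U_0$}
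The next lemma is the heart of the proof.

\begin{lem}\label{lem:key}
If $A_1$ and $A_2$ are regular, then
$\|A_1(U_\kappa-U_0)A_2h\|_Y\le o(1)\,\|h\|_Z$ for all $h\in Z$.
\end{lem}

\begin{proof}
By \eqref{eq:T}, the operators $U_\kappa$ are uniformly bounded from $Y$ to $Z$.
Hence we may assume that $A_i$ is of the form \eqref{eq:rank1}, with functions
$\varphi_i,\psi_i$. Let $\varrho\in W^{s,1}(\T^3)$. We apply \eqref{eq:FK} to
$\varrho(x)\varphi_2(v)$ and integrate against $\psi_1$. For each Brownian path,
we change $v$ into $v-\overline W_t$. This gives
\[
\int\psi_1\,e^{t\TT_\kappa}(\varrho\,\varphi_2)\,dv
=\int\varrho(x-tv)\,\E\,J_t(v)\,dv,
\]
where
\[
J_t(v)=\psi_1(v-\overline W_t)\,\varphi_2(v-\overline W_t+W_t)\,
e^{-\int_0^t\nu(v-\overline W_t+W_\tau)\,d\tau}.
\]
The argument of $\varrho$ no longer depends on $\kappa$. For $\kappa=0$, the
function $J_t$ reduces to $J^0_t=\psi_1\varphi_2e^{-t\nu}$. Now $\psi_1$,
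$\varphi_2$, $\nu$ are Lipschitz, $\nu\ge\nu_0$, and $J_t-J_t^0$ vanishes outside
the union of two translates of the support of $\psi_1$. Therefore
\[
\E\int|J_t-J_t^0|\,dv\le C(1+t)\,e^{-\nu_0t}\,\E\sup_{\tau\le t}|W_\tau|
\le C\sqrt\kappa\,(1+t)^{3/2}e^{-\nu_0t}.
\]
Translations are isometries of $W^{s,1}(\T^3)$. Taking
$\varrho=\int\psi_2\,h(\tau)\,dw$, we deduce that
\[
\|A_1(U_\kappa-U_0)A_2h\,(t)\|\le
C\sqrt\kappa\int_0^t(1+t-\tau)^{3/2}\,e^{-\nu_0(t-\tau)}\,\|h(\tau)\|\,d\tau .
\]
We multiply by $e^{\alpha t}$ and integrate in $t$, using $\alpha\le\alpha_0<\nu_0$.
\end{proof}

\subsection{Semigroup analysis of the linearized operator}
We first show that a solution is controlled by its data and its five global
moments.

\begin{prop}\label{prop:apriori}
For small $\lambda$, every solution of $\partial_th=\LL_\lambda h+F$ with datum
$h_{in}$ satisfies
\[
\|h\|_Z\le C\,\big(\|h_{in}\|+\|F\|_Y+\|\Pi h\|_Y\big).
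\]
\end{prop}

\begin{proof}
We may assume $T<\infty$, so that all the norms below are finite. Put
$D=\|h_{in}\|+\|F\|_Y$ and $y=U_0Kh$. By Lemma~\ref{lem:T},
\[
h-y=e^{t\TT_\kappa}h_{in}+U_\kappa(F+P_\lambda h)+(U_\kappa-U_0)Kh .
\]
We apply the regular operators $K$ and $\bar\Pi$ to this identity.
Lemmas~\ref{lem:K}, \ref{lem:T} and~\ref{lem:key} give
\begin{equation}\label{eq:h-y}
\|K(h-y)\|_Y+\|\Pi(h-y)\|_Y\le CD+o(1)\,\|h\|_Z .
\end{equation}
On the other hand, $y$ solves the elastic problem
\[
\partial_ty=\TT_0y+Kh=\LL_0y+K(h-y),\qquad y(0)=0 .
\]
Since $\alpha_0<\alpha_1$, Duhamel's formula and Theorem~\ref{theo:GMM} yield
$\|y-\Pi y\|_Y\le C\|K(h-y)\|_Y$. Together with \eqref{eq:h-y}, this gives
\begin{equation}\label{eq:y}
\|y\|_Y\le\|\Pi h\|_Y+CD+o(1)\,\|h\|_Z .
\end{equation}
Finally, we apply \eqref{eq:T} to both $h$ and $y$, and then use
\eqref{eq:interp}:
\begin{align*}
\|h\|_Z+\|y\|_Z&\le C\big(D+\|P_\lambda h\|_Y+\|K(h-y)\|_Y+\|Ky\|_Y\big)\\
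&\le CD+o(1)\,\|h\|_Z+C\delta\,\|y\|_Z+C_\delta\,\|y\|_Y .
\end{align*}
Fix $\delta$ so that $C\delta\le1$, insert \eqref{eq:y}, and take $\lambda$ small
enough to absorb the term $o(1)\|h\|_Z$.
\end{proof}

\begin{theo}\label{theo:lin}
Let $c_0=(3+\gamma)/\theta$. There are $\lambda_*,C>0$ such that the following
holds for $\lambda\in(0,\lambda_*]$.
\begin{itemize}
\item[{\bf (i)}] The operator $\LL_\lambda$ has a negative eigenvalue
$\mu_\lambda=-(c_0+o(1))\,\kappa$, with an eigenfunction
$\phi_\lambda\in\XX\cap\EE^1$.
\item[{\bf (ii)}] There is a linear form $\pi_\lambda$ on $\XX$ such that, for
$h\in\XX$ and $t\ge0$,
\[
\|S_\lambda(t)h-e^{\mu_\lambda t}\pi_\lambda(h)\,\phi_\lambda\|
\le Ce^{-\alpha_0t}\|h\|,\qquad
\|S_\lambda(t)h\|\le Ce^{\mu_\lambda t}\|h\| .
\]
\item[{\bf (iii)}] Let $\alpha=|\mu_\lambda|/2$ and $T=\infty$. If $h_{in}\in\XX$
and $F\in Y$ takes values in $\XX$, the solution of $\partial_th=\LL_\lambda h+F$
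with datum $h_{in}$ satisfies $\|h\|_Z\le C\kappa^{-1}(\|h_{in}\|+\|F\|_Y)$.
\end{itemize}
\end{theo}

\begin{proof}
{\it Step 1. The energy balance.} Let $E(h)=\iint h\,|v|^2\,dx\,dv$ and
$\phi=\frac13\partial_\theta M_\theta$. Then $\phi\in\XX$, $E(\phi)=1$ and
$\LL_0\phi=0$. Moreover $\Pi h=E(h)\phi$ for $h\in\XX$.

We may test the equation against $1$, $v$ and $|v|^2$, thanks to the weight $m$.
A solution of $\partial_th=\LL_\lambda h+F$ with $h_{in}$ and $F(t)$ in $\XX$ thus
stays in $\XX$. By \eqref{eq:loss}, it satisfies
\begin{equation}\label{eq:E}
\frac d{dt}E(h)=-\kappa\,\ell(h)+E(F),
\end{equation}
because the Laplacian contributes $6\kappa\iint h=0$. Here
\[
\ell(h)=\iiint h(x,v)\,G_\lambda(v_*)\,\zeta_\lambda(u)\,dv_*\,dv\,dx,\qquad
\zeta_\lambda(u)=\int_{\Sp^2}|u\cdot n|^3\,\frac{1-e_\lambda^2}\kappa\,dn .
\]
By \eqref{eq:e}, $0\le\zeta_\lambda\le C|u|^{3+\gamma}$ and
$\zeta_\lambda\to\zeta_0=\frac{8\pi a}{4+\gamma}|u|^{3+\gamma}$. In particular
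$|\ell(h)|\le C\|h\|$.

The function $I(\theta)=\iint M_\theta(v)M_\theta(v_*)\,\zeta_0(u)\,dv_*\,dv$ is
homogeneous of degree $(3+\gamma)/2$. Testing the stationary equation against
$|v|^2$ gives $\ell(G_\lambda)=12$, so $I(\theta)=12$ by \eqref{eq:G}. Hence
\begin{equation}\label{eq:c0}
\ell(\phi)=\tfrac16\,I'(\theta)+o(1)=c_0+o(1).
\end{equation}

\smallskip\noindent
{\it Step 2. Fast decay at zero energy.} Let $\varphi\in\XX$ satisfy
$E(\varphi)=1$ and $\|\varphi\|\le2\|\phi\|$. Let $V_\varphi$ be the semigroup of
\[
\partial_tg=\LL_\lambda g+\kappa\,\ell(g)\,\varphi ,
\]
given by Lemma~\ref{lem:wp}. By \eqref{eq:E}, it preserves the condition
$\Pi g=0$. Apply Proposition~\ref{prop:apriori} on bounded intervals, with
$\alpha=\alpha_0$ and $F=\kappa\ell(g)\varphi$. For small $\lambda$, the term
$\|F\|_Y\le C\kappa\|g\|_Z$ is absorbed. So, whenever $\Pi g=0$,
\begin{equation}\label{eq:V}
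\sup_{t\ge0}e^{\alpha_0t}\|V_\varphi(t)g\|
+\int_0^\infty e^{\alpha_0t}\|V_\varphi(t)g\|_1\,dt\le C\,\|g\| .
\end{equation}

\smallskip\noindent
{\it Step 3. The eigenvalue.} We assume from now on that $4c_0\kappa\le\alpha_0$.
The function
\[
\xi=\LL_\lambda\phi+\kappa\,\ell(\phi)\,\phi
=\kappa\Delta_v\phi+P_\lambda\phi+\kappa\,\ell(\phi)\,\phi
\]
satisfies $\Pi\xi=0$ by Step~1, and $\|\xi\|=o(1)$ by Lemma~\ref{lem:K}. For
$z\in[-2c_0\kappa,0]$, let
\[
g_z=\int_0^\infty e^{-zt}\,V_\phi(t)\,\xi\,dt .
\]
By \eqref{eq:V}, $g_z$ is continuous in $z$, $\Pi g_z=0$ and $\|g_z\|_1=o(1)$
uniformly in $z$. It solves $zg_z=\LL_\lambda g_z+\kappa\ell(g_z)\phi+\xi$, that is,
\[
(\LL_\lambda-z)(\phi+g_z)=-\big(z+\kappa\,\ell(\phi+g_z)\big)\,\phi .
\]
By \eqref{eq:c0}, the scalar $z+\kappa\ell(\phi+g_z)$ equals $z+(c_0+o(1))\kappa$.
It is positive at $z=0$ and negative at $z=-2c_0\kappa$, so it vanishes at some
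point $\mu_\lambda$ in between. This proves {\bf (i)}, with
$\phi_\lambda=\phi+g_{\mu_\lambda}$. Note that $E(\phi_\lambda)=1$ and
$\|\phi_\lambda\|\le2\|\phi\|$.

\smallskip\noindent
{\it Step 4. Semigroup decay.} For $h\in\XX$, define
\[
g(t)=V_{\phi_\lambda}(t)\big(h-E(h)\phi_\lambda\big),\qquad
c(t)=e^{\mu_\lambda t}\Big(E(h)
-\kappa\int_0^te^{-\mu_\lambda\tau}\,\ell(g(\tau))\,d\tau\Big).
\]
Since $c'=\mu_\lambda c-\kappa\ell(g)$, the function $c\,\phi_\lambda+g$ solves
the linearized equation with datum $h$. It is therefore $S_\lambda(t)h$. By
\eqref{eq:V}, $\|g(t)\|\le Ce^{-\alpha_0t}\|h\|$, while
$|\mu_\lambda|\le\alpha_0/2$. This gives {\bf (ii)}, with
$\pi_\lambda(h)=\lim_{t\to\infty}e^{-\mu_\lambda t}c(t)$.

In the setting of {\bf (iii)}, Duhamel's formula and {\bf (ii)} give
\[
\|\Pi h\|_Y\le C\,\|h\|_Y\le C\,|\mu_\lambda|^{-1}\big(\|h_{in}\|+\|F\|_Y\big),
\]
and Proposition~\ref{prop:apriori} concludes the proof.
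\end{proof}

\begin{rem}
An eigenfunction for a nonzero eigenvalue has zero mass and momentum. By
{\bf (ii)}, $\mu_\lambda$ is thus the only nonzero eigenvalue of $\LL_\lambda$
with real part larger than $-\alpha_0$. It is the energy eigenvalue of
\cite{MM,T}.
\end{rem}

\section{The nonlinear Boltzmann equation}\label{sec:nl}

From now on $\lambda\in(0,\lambda_*]$.

\subsection{The bilinear estimates}
The function $Q_\lambda(g,h)$ has zero mass and momentum. By \eqref{eq:bil},
\begin{equation}\label{eq:QZ}
\|Q_\lambda(g,h)\|_Y\le\int_0^Te^{2\alpha t}\,\|Q_\lambda(g,h)\|\,dt
\le C_1\,\|g\|_Z\,\|h\|_Z .
\end{equation}

\begin{lem}\label{lem:fix}
Let $\mathcal S(h_{in},F)$ be linear in $(h_{in},F)$, and defined for
$h_{in}\in\XX$ and $F\in Y$ with values in $\XX$. Assume that
$\|\mathcal S(h_{in},F)\|_Z\le N(\|h_{in}\|+\|F\|_Y)$. If
$\|h_{in}\|\le(8C_1N^2)^{-1}$, the equation $h=\mathcal S(h_{in},Q_\lambda(h,h))$
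has a solution in $Z$. These solutions satisfy
\begin{equation}\label{eq:lip}
\|h\|_Z\le2N\,\|h_{in}\|,\qquad
\|h-\tilde h\|_Z\le2N\,\|h_{in}-\tilde h_{in}\| .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:QZ}, the map $h\mapsto\mathcal S(h_{in},Q_\lambda(h,h))$ sends the
closed ball of radius $(4C_1N)^{-1}$ of $Z$ into itself, and it is
$\frac12$-Lipschitz there. Its fixed point satisfies \eqref{eq:lip}.
\end{proof}

\begin{lem}\label{lem:uniq}
Every solution of \eqref{eq:B} on $[0,T]$ is continuous with values in $\EE$. If
a solution $f$ satisfies $\sup_t\|\varrho_f-1\|_{W^{s,1}}<\delta_0$, no other
solution has the same initial datum.
\end{lem}

\begin{proof}
A solution satisfies $\partial_tf=\TT_\kappa f+F$ with
$F=\nu f+Q_\lambda(f,f)\in L^1(0,T;\EE)$, so it is continuous by
Lemma~\ref{lem:T}. Let $\tilde f$ be a second solution, and suppose that the
largest interval $[0,t_0]$ on which $\tilde f=f$ has $t_0<T$. By continuity,
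$g=(f+\tilde f)/2$ satisfies the hypothesis of Lemma~\ref{lem:wp} on some interval
$[t_0,t_0+\tau]$. Since
$Q_\lambda(f,f)-Q_\lambda(\tilde f,\tilde f)=2Q_\lambda(g,f-\tilde f)$, that lemma
gives $f=\tilde f$ on this interval, a contradiction.
\end{proof}

\subsection{The main results}

\begin{theo}[Solutions near equilibrium]\label{theo:main}
Assume {\rm (C)} or {\rm (V)}. There are $c,C>0$, independent of
$\lambda\in(0,\lambda_*]$, with the following property. If $f_{in}\in\EE$ has the
mass and momentum of $G_\lambda$ and
\[
\|f_{in}-G_\lambda\|\le\eps_\lambda:=c\,\kappa^2,
\]
then \eqref{eq:B} has a unique global solution $f$ with datum $f_{in}$. Moreover
$f-G_\lambda\in C_b(\R_+;\EE)\cap L^1(\R_+;\EE^1)$ and
\begin{equation}\label{eq:decay}
\forall\,t\ge0,\qquad
\|f(t)-G_\lambda\|\le C\,e^{\mu_\lambda t}\,\|f_{in}-G_\lambda\| .
\end{equation}
\end{theo}

\begin{theo}[Solutions near a homogeneous one]\label{theo:weak}
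Assume {\rm (C)} or {\rm (V)}. Let $g$ be a spatially homogeneous global solution
of \eqref{eq:B}, whose datum $g_{in}$ has the mass and momentum of $G_\lambda$,
and such that $\|g(t)-G_\lambda\|\to0$ as $t\to\infty$. There are $\eps_g,C_g>0$,
depending on $g$ and $\lambda$, with the following property. If $f_{in}\in\EE$ has
the same mass and momentum and $\|f_{in}-g_{in}\|\le\eps_g$, then \eqref{eq:B} has
a unique global solution $f$ with datum $f_{in}$. Moreover
$f-G_\lambda\in C_b(\R_+;\EE)\cap L^1(\R_+;\EE^1)$ and, for all $t\ge0$,
\[
\|f(t)-g(t)\|\le C_g\,\|f_{in}-g_{in}\|,\qquad
\|f(t)-G_\lambda\|\le C_g\,e^{\mu_\lambda t}\,\|f_{in}-G_\lambda\| .
\]
\end{theo}

\begin{rem}
These statements contain the two theorems of \cite[Section 3.2]{T}. There,
integrability over $\R_+$ has to be read for $f-G_\lambda$, since mass is
conserved. The value $\lambda=0$ is the elastic problem of \cite{GMM}. The
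hypothesis on $g$ is the one made in \cite{T}. In case {\rm (C)} it is provided by
\cite[Section 6]{MM} for regular and localized $g_{in}\ge0$, with a threshold on
$\lambda$ that depends on bounds on $g_{in}$. We do not prove it for large data in
case {\rm (V)}.

The constants are constructive. They are computed from those of
Theorems~\ref{theo:G} and~\ref{theo:GMM}, from the explicit integrals
\eqref{eq:k} and $\zeta_\lambda$, and, in Theorem~\ref{theo:weak}, from the bounds
on $g$ and its rate of convergence.
\end{rem}

\subsection{Proof of the main results}

\subsubsection{Proof of Theorem~\ref{theo:main}}
The function $h=f-G_\lambda$ has to solve
$\partial_th=\LL_\lambda h+Q_\lambda(h,h)$, with $h_{in}\in\XX$. Take $T=\infty$
and $\alpha=|\mu_\lambda|/2$. By Theorem~\ref{theo:lin}-{\bf (iii)},
Lemma~\ref{lem:fix} applies with $N=C\kappa^{-1}$. If $c$ is small, we obtain a
solution $h\in Z$ such that
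\[
\|h\|_Z\le2N\|h_{in}\|<\delta_0,\qquad
\|h\|_Z^2\le4N^2\|h_{in}\|^2\le C\,\|h_{in}\| .
\]
Since $\|\varrho_f-1\|_{W^{s,1}}\le\|h\|$, it is unique by Lemma~\ref{lem:uniq}.
Finally $2\alpha=-\mu_\lambda$, so Duhamel's formula,
Theorem~\ref{theo:lin}-{\bf (ii)} and \eqref{eq:QZ} give
\[
e^{-\mu_\lambda t}\|h(t)\|\le C\,\|h_{in}\|
+C\int_0^te^{2\alpha\tau}\,\|Q_\lambda(h,h)\|\,d\tau
\le C\,\|h_{in}\|+C\,\|h\|_Z^2\le C\,\|h_{in}\| .
\]
This is \eqref{eq:decay}. \qed

\subsubsection{Proof of Theorem~\ref{theo:weak}}
Choose $T>0$ such that $\|g(T)-G_\lambda\|\le\eps_\lambda/2$, and take $\alpha=0$.
The difference $d=f-g$ has to solve
\[
\partial_td+v\cdot\nabla_xd=\kappa\Delta_vd+2Q_\lambda(g,d)+Q_\lambda(d,d).
\]
We have $\varrho_g=1$ by conservation of mass. Hence Lemmas~\ref{lem:wp}
and~\ref{lem:fix} give, for small $\eps_g$, a solution on $[0,T]$ with
\[
\|d\|_Z\le C_g\,\|f_{in}-g_{in}\|<\min(\delta_0,\eps_\lambda/2).
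\]
Then $f(T)-G_\lambda$ lies in $\XX$ and has norm at most $\eps_\lambda$.
Theorem~\ref{theo:main} extends $f$ to a global solution, which is unique by
Lemma~\ref{lem:uniq}.

After time $T$, both $f$ and $g$ are the solutions given by
Theorem~\ref{theo:main}. So \eqref{eq:lip} yields
$\|f(t)-g(t)\|\le C\kappa^{-1}\|d(T)\|$ for $t\ge T$, which proves the first
estimate. By \eqref{eq:decay} and the bound on $[0,T]$, we also have
$\|f(t)-G_\lambda\|\le C_g\,e^{\mu_\lambda t}$ for all $t\ge0$. This implies the
second estimate when $\|f_{in}-G_\lambda\|\ge\eps_\lambda$. Otherwise the second
estimate is \eqref{eq:decay} itself. \qed

\begin{thebibliography}{99}

\bibitem{AF} R.~A. Adams and J.~J.~F. Fournier, \emph{Sobolev spaces}, 2nd ed.,
Academic Press, 2003.

\bibitem{AR} R.~J. Alonso, Existence of global solutions to the Cauchy problem for
the inelastic Boltzmann equation with near-vacuum data, \emph{Indiana Univ. Math.
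J.} 58 (2009). arXiv:0804.1606.

\bibitem{AL} R.~J. Alonso and B.~Lods, Uniqueness and regularity of steady states
of the Boltzmann equation for viscoelastic hard-spheres driven by a thermal bath,
\emph{Commun. Math. Sci.} 11 (2013). arXiv:1112.0096.

\bibitem{ALT} R.~J. Alonso, B.~Lods and I.~Tristani, Fluid dynamic limit of
Boltzmann equation for granular hard-spheres in a nearly elastic regime.
arXiv:2008.05173.

\bibitem{BGP} A.~V. Bobylev, I.~M. Gamba and V.~A. Panferov, Moment inequalities
and high-energy tails for Boltzmann equations with inelastic interactions,
\emph{J. Stat. Phys.} 116 (2004).

\bibitem{BP} N.~V. Brilliantov and T.~P\"oschel, \emph{Kinetic theory of granular
gases}, Oxford University Press, 2004.

\bibitem{GPV} I.~M. Gamba, V.~Panferov and C.~Villani, On the Boltzmann equation
for diffusively excited granular media, \emph{Comm. Math. Phys.} 246 (2004).

\bibitem{GMM} M.~P. Gualdani, S.~Mischler and C.~Mouhot, Factorization of
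non-symmetric operators and exponential $H$-theorem, \emph{M\'em. Soc. Math. Fr.}
153 (2017). arXiv:1006.5523.

\bibitem{GW} A.~Guillin and F.-Y. Wang, Degenerate Fokker--Planck equations:
Bismut formula, gradient estimate and Harnack inequality, \emph{J. Differential
Equations} 253 (2012).

\bibitem{MM} S.~Mischler and C.~Mouhot, Stability, convergence to the steady state
and elastic limit for the Boltzmann equation for diffusively excited granular
media, \emph{Discrete Contin. Dyn. Syst.} 24 (2009). arXiv:0712.0124.

\bibitem{MK} M.~Mokhtar-Kharroubi, On $L^1$-spectral theory of neutron transport,
\emph{Differential Integral Equations} 18 (2005).

\bibitem{Mou} C.~Mouhot, Rate of convergence to equilibrium for the spatially
homogeneous Boltzmann equation with hard potentials, \emph{Comm. Math. Phys.} 261
(2006).

\bibitem{S} R.~Sanabria, Inelastic Boltzmann equation driven by a particle thermal
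bath. arXiv:2002.02811.

\bibitem{T} I.~Tristani, Boltzmann equation for granular media with thermal force
in a weakly inhomogeneous setting, \emph{J. Funct. Anal.} 270 (2016).
arXiv:1311.5168.

\bibitem{V} I.~Vidav, Spectra of perturbed semigroups with applications to
transport theory, \emph{J. Math. Anal. Appl.} 30 (1970).

\end{thebibliography}

\end{document}
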